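\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Wrat}{\mathrm{W}_{\mathrm{rat}}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Topological realisations of Galois groups: a short proof]
{A short proof of the topological realisation of absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every field $F$ of characteristic $0$ with all roots of unity, Kucharczyk
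and Scholze attached a topological space whose connected finite coverings
correspond to the finite extensions of $F$. We give a short self-contained
proof of this theorem, both for their compact Hausdorff space and for the
space defined by rational Witt vectors.

The main step is a formula for the sections of a finite covering of a uniquely
divisible compact abelian group. No approximation by tori, Pontryagin duality,
Galois categories or schemes are needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent The starting point of this note is the principle that a finite
covering of a complete or compact commutative group is split by a power map.
Two known instances read as follows.

\begin{Theorem}[Lang--Serre, {\cite{LS}}]
Let $A$ be an abelian variety over an algebraically closed field and $Y\to A$
a connected finite \'etale covering. Then multiplication by some integer
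$n\geq 1$ on $A$ factors through $Y$.
\end{Theorem}

\begin{Theorem}[Grigorian--Gumerov, {\cite[Theorem~3]{GG}}]\label{thm:GG}
Let $K$ be a compact connected abelian group whose character group is
divisible by $d!$. Then all $d$-sheeted coverings of $K$ are trivial.
\end{Theorem}

Neither result is used below. We shall see instead that for a compact group
the splitting can simply be written down. This leads to a short proof of the
theorem of Kucharczyk and Scholze \cite{KS} which realises absolute Galois
groups as fundamental groups. Let us recall their two spaces.

Throughout, $F$ is a field of characteristic $0$ over which all polynomials
$T^n-1$ split. We choose an isomorphism between its group $\mu_\infty$ of
roots of unity and that of $\bbc$, and treat it as an identification. Let
$\Fbar$ be an algebraic closure of $F$.

\begin{Definition}[{\cite[Section~5.1]{KS}}]
The space $X_{\Fbar}$ consists of the homomorphisms
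$\chi\colon\Fbar^\times\to\bbs^1$ with $\chi(\zeta)=\zeta$ for all
$\zeta\in\mu_\infty$, with the topology of pointwise convergence. The space
$X_F$ is its quotient by the action $\sigma\chi=\chi\circ\sigma^{-1}$ of
$\Gal(\Fbar/F)$.
\end{Definition}

The second space is built from the ring $\Wrat(F)$ of rational Witt vectors,
which depends functorially on $F$. Its elements are the rational functions
$f\in F(t)$ with $f(0)=1$. Its addition is the product of functions, and its
multiplication satisfies $[a][b]=[ab]$, where $[a]=1-at$.

\begin{Definition}[{\cite[Definitions~1.4 and~5.3]{KS}}]
The space $\XX_F(\bbc)$ consists of the ring homomorphisms
$x\colon\Wrat(F)\to\bbc$ with $x([\zeta])=\zeta$ for all $\zeta\in\mu_\infty$,
with the topology of pointwise convergence.\footnote{This space is called
$X_F$ in the introduction of \cite{KS}; we follow the notation of the body of
that paper. The `complex topology' used there is generated by the sets
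$\{x\mid\lvert x(f)\rvert<1\}$, where $f$ is a $\bbc$-linear combination of
Witt vectors. Taking $f=(w-c)/\varepsilon$ shows that it is the topology of
pointwise convergence.}
\end{Definition}

\begin{Theorem}[Kucharczyk--Scholze, {\cite[Theorems~1.5 and~5.2]{KS}}]
\label{thm:Main}
The spaces $X_F$ and $\XX_F(\bbc)$ are connected, and $X_F$ is compact
Hausdorff. The functors $E\mapsto X_E$ and $E\mapsto\XX_E(\bbc)$ are
anti-equivalences from the category of finite extensions of $F$ to the
categories of connected finite coverings of $X_F$ and of $\XX_F(\bbc)$,
respectively. Both spaces have \'etale fundamental group $\Gal(\Fbar/F)$.
\end{Theorem}

By the \'etale fundamental group we mean the profinite group of automorphisms
of the functor which sends a finite covering to its fibre over a base point.

We keep the plan of \cite{KS}, which is to exhibit each space as the quotient
of a space without nontrivial finite coverings by a free Galois action. The
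simplification lies in how this plan is carried out.

\subsubsection*{\textbf{\textup{Algebraically closed fields.}}}
The heart of the theorem is that $X_{\Fbar}$ is connected and has only trivial
finite coverings. In \cite{KS} this is proved by writing $X_{\Fbar}$ as an
inverse limit of tori, descending a covering to one of the tori by means of a
\v{C}ech cocycle, and applying the classification of coverings of tori
\cite[Propositions~2.11 and~3.5]{KS}.

We only use that $X_{\Fbar}$ is homeomorphic to a compact abelian group $K$ in
which all power maps are bijective. Let $Y\to K$ be a covering of degree $d$,
let $y\in Y$ lie over $1$, and put $n=d!$. By compactness, the translations by
elements $u$ close to $1$ lift to commuting homeomorphisms $\tau_u$ of $Y$.
Then
\[
(u_1\cdots u_k)^n\longmapsto(\tau_{u_1}\cdots\tau_{u_k})^n\,y
\]
is a section. It is well defined because the $n$-th power of a permutation of
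$d$ points is the identity. The same argument shows that $K$ is connected.

\subsubsection*{\textbf{\textup{General fields.}}}
The passage from $\Fbar$ to $F$ is made in \cite[Lemma~2.13]{KS} by a second
limit argument, and the fundamental group is treated with Galois categories.
We write down the inverse functor instead: it sends a covering $Y$ of $X_F$ to
the Galois set of lifts of $X_{\Fbar}\to X_F$ to $Y$. This needs no
compactness of the space, so it applies to $\XX_F(\bbc)$ as well. In
particular, we do not have to pass through finite \'etale morphisms of
schemes. (The analogue for schemes, \cite[Theorem~4.5]{KS}, is a separate
statement which we neither use nor reprove.)

\subsubsection*{\textbf{\textup{Earlier work.}}}
The closest earlier work is \cite{KS}. We know of no other proof of
Theorem~\ref{thm:Main}; the computation of the proalgebraic fundamental group
of the same spaces by Deninger and Wibmer \cite{DW} follows the original
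method.

The statement of our key Proposition~\ref{prop:section} is not new. It is
contained in \cite[Corollary~3.6]{KS} and in Theorem~\ref{thm:GG}, whose proof
also approximates the covering by coverings of Lie groups. Our proof combines
two old ideas. The first is that small steps can be lifted coherently to a
finite covering. This underlies Fox's theory of overlays, which Dydak
\cite{Dy} and Eda and Matijevi\'c \cite{EM} use to put group structures on
covering spaces. The second is that a fixed power removes the ambiguity of
such a lift. This goes back to the work of Walther and of Bohr and Flanders on
algebraic equations with almost periodic coefficients; see \cite{BF} and the
introduction of \cite{GG}. Proposition~\ref{prop:descent} is the usual
classification of coverings by means of a universal covering, and
Lemma~\ref{lem:free} is the argument of \cite[Lemma~4.12]{KS} with the appeal
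to Hilbert's Theorem~90 replaced by the familiar eigenvector argument from
Kummer theory.

\medskip

The note is organised as follows. Section~\ref{sec:prelim} contains
generalities on finite coverings, and Section~\ref{sec:groups} establishes the
formula above. In Section~\ref{sec:galois} we deduce Theorem~\ref{thm:Main},
as Theorem~\ref{thm:compact} for $X_F$ and as Theorem~\ref{thm:witt} for
$\XX_F(\bbc)$. The proofs quote only textbook facts, and no result
of~\cite{KS}.

\subsubsection*{\textbf{\textup{Notation.}}}
Connected spaces and transitive $G$-sets are non-empty. Sections and lifts are
continuous. For a profinite group $G$, a finite $G$-set is a finite discrete
set with a continuous left action of $G$.

\section{Preliminaries on finite coverings}\label{sec:prelim}

\noindent This section is standard. We give the arguments because our spaces
need not be locally connected.

\subsection{Sections of finite coverings}
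A \emph{finite covering} is a map $p\colon Y\to X$ which, locally on $X$, is
isomorphic to a projection $W\times D\to W$ with $D$ finite and discrete. The
set $D$ may be empty and may depend on $W$. We note three consequences.
\begin{enumerate}
\item[(C1)] If two lifts to $Y$ of a map from a connected space to $X$ agree
at one point, they are equal. Indeed, the set where they agree is open and
closed.
\item[(C2)] A bijective morphism between finite coverings of $X$ is an
isomorphism, since it is a local homeomorphism.
\item[(C3)] If $X$ is compact Hausdorff, then so is $Y$, and the fibres of $p$
have bounded size. Indeed, $X$ is a finite union of compact sets over which
$p$ is trivial, and two points of $Y$ are separated either in $X$ or by
sheets.
\end{enumerate}
Compactness will mostly enter through the \emph{tube lemma}: if $A$ and $B$
are compact subsets of two spaces, then every open subset of the product which
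contains $A\times B$ contains $A'\times B'$ for some open sets $A'\supseteq A$
and $B'\supseteq B$.

\begin{Definition}
A non-empty space $Z$ is \emph{\'etale simply connected} if, for every finite
covering $Y\to Z$, every point of $Y$ lies on a section.
\end{Definition}

Such a space is connected. For the inclusion of a non-empty open and closed
subset is a finite covering, and it has a section only if it is surjective. By
(C1), the section through a given point is then unique.

\subsection{Quotients by profinite groups}

\begin{Proposition}\label{prop:descent}
Let a profinite group $G$ act continuously and freely on an \'etale simply
connected Hausdorff space $Z$, with quotient map
$\pi\colon Z\to X=G\backslash Z$. Then
\[
S\longmapsto Z_S=G\backslash(Z\times S)
\]
is an equivalence from finite $G$-sets to finite coverings of $X$. Transitive
$G$-sets correspond to connected coverings, and the \'etale fundamental group
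of $X$ is $G$.
\end{Proposition}

\begin{proof}
We first check that $Z_S\to X$ is a finite covering. Let $H\subseteq G$ be the
open subgroup acting trivially on $S$, and let $z\in Z$. By freeness, the open
set $\{(\sigma,w,w')\mid\sigma w\neq w'\}$ contains
$(G\smallsetminus H)\times\{(z,z)\}$. The tube lemma gives an open set
$W\ni z$ such that $\sigma W$ meets $W$ only if $\sigma\in H$. Hence the two
open continuous maps $W\times S\to\pi(W)\times S$ and $W\times S\to Z_S$ have
the same fibres. They therefore identify $\pi(W)\times S$ with the part of
$Z_S$ over $\pi(W)$, as required. In particular, $s\mapsto[z,s]$ is a
bijection from $S$ to the fibre over $\pi(z)$.

Conversely, for a finite covering $p\colon Y\to X$ let $L(Y)$ be the set of
lifts $\ell\colon Z\to Y$ of $\pi$, with the action
$(\sigma\ell)(z)=\ell(\sigma^{-1}z)$. These lifts are the sections of the
pullback of $Y$ to $Z$. So for every $z\in Z$ the evaluation map
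\begin{equation}\label{eqn:ev}
L(Y)\longrightarrow p^{-1}(\pi(z)),\qquad\ell\longmapsto\ell(z),
\end{equation}
is bijective. Thus $L(Y)$ is finite. The action on it is continuous, because
$\sigma\mapsto\ell(\sigma^{-1}z)$ is a continuous map to the discrete fibre.
Now consider the natural morphisms
\[
S\to L(Z_S),\quad s\mapsto[\,\cdot\,,s],
\qquad\text{and}\qquad
Z_{L(Y)}\to Y,\quad[z,\ell]\mapsto\ell(z).
\]
Both are bijective, by \eqref{eqn:ev} and the description of the fibres of
$Z_S$. In view of (C2), the functor $L$ is a quasi-inverse.

The space $Z_S$ is the topological sum of the spaces $Z_O$ for the orbits
$O\subseteq S$, and each $Z_O$ is connected, being an image of $Z$. Finally,
the fibre functor at $\pi(z)$ corresponds to the forgetful functor on finite
$G$-sets, whose automorphism group is the profinite group $G$.
\end{proof}

\section{Finite coverings of compact abelian groups}\label{sec:groups}

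\noindent In this section $K$ is a compact Hausdorff abelian group, written
multiplicatively. We first lift the translations by small elements, and then
use these lifts to construct sections.

\begin{Lemma}\label{lem:translations}
Let $p\colon Y\to K$ be a finite covering. There are an open neighbourhood $U$
of $1$ in $K$ and a continuous map $U\times Y\to Y$, $(u,y)\mapsto\tau_uy$,
such that $p(\tau_uy)=u\,p(y)$ and the $\tau_u$ are pairwise commuting
homeomorphisms of $Y$.
\end{Lemma}

\begin{proof}
By (C3), $Y$ is compact Hausdorff. The map
\[
q\colon Y\times Y\to K\times Y,\qquad
(y',y)\mapsto\bigl(p(y')p(y)^{-1},\,y\bigr),
\]
is $p\times\id$ followed by a homeomorphism, so it is a local homeomorphism.
It maps the diagonal $\Delta$ bijectively to $\{1\}\times Y$. As $q$ is
locally injective with Hausdorff target, the set of pairs $(a,b)$ with
$a\neq b$ and $q(a)=q(b)$ is closed. This set misses $\Delta\times\Delta$, so
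by the tube lemma $q$ is injective on some open set $N\supseteq\Delta$. Thus
$q$ maps $N$ homeomorphically to an open set, and this open set contains
$V\times Y$ for some open $V\ni1$, again by the tube lemma.

This means that for $u\in V$ and $y\in Y$ there is a \emph{unique} point
$\tau_uy\in Y$ with
\[
p(\tau_uy)=u\,p(y)\qquad\text{and}\qquad(\tau_uy,y)\in N,
\]
and that it depends continuously on $(u,y)$. Clearly $\tau_1=\id$. The
condition $(\tau_u\tau_vy,y)\in N$ is open in $(u,v,y)$ and holds for $u=v=1$.
By the tube lemma it holds on $U\times U\times Y$ for some open $U\ni1$, which
we may choose with $U=U^{-1}$ and $UU\subseteq V$. Uniqueness now gives
$\tau_u\tau_v=\tau_{uv}$ for $u,v\in U$. Hence these maps commute, and
$\tau_{u^{-1}}$ is inverse to $\tau_u$.
\end{proof}

\begin{Proposition}\label{prop:section}
Assume that $x\mapsto x^n$ is a bijection of $K$ for every $n\geq1$. Then $K$
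is \'etale simply connected.
\end{Proposition}

\begin{proof}
Let $p\colon Y\to K$ be a finite covering and $y\in Y$. Let $d$ bound the size
of the fibres, and put $n=d!$. The maps $\tau_u$, $u\in U$, of
Lemma~\ref{lem:translations} generate an abelian group $\varGamma$ of
homeomorphisms of $Y$. Each $g\in\varGamma$ lies over the translation by a
unique element $\bar g\in K$, and $g\mapsto\bar g$ is a homomorphism.

This homomorphism is surjective. Its image contains $U$, so it is an open
subgroup, of some finite index $m$ by compactness. It then contains all $m$-th
powers, and these exhaust $K$.

If $\bar g=1$, then $g$ permutes each fibre of $p$, so $g^n=\id$. Since
$\varGamma$ is abelian, it follows that $g^n$ depends only on $\bar g$. We may
therefore define
\[
f\colon K\to Y,\qquad f(\bar g)=g^ny.
\]
The map $f$ is continuous, because $f(ux)=\tau_u^nf(x)$ for $u\in U$ and
$x\in K$. The composite $p\circ f\colon x\mapsto x^np(y)$ is a continuous
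bijection of the compact Hausdorff space $K$, hence a homeomorphism. So
$f\circ(p\circ f)^{-1}$ is a section of $p$, and it passes through $f(1)=y$.
\end{proof}

\section{Galois groups as \'etale fundamental groups}\label{sec:galois}

\noindent We now apply Proposition~\ref{prop:descent} to $G=\Gal(\Fbar/F)$,
acting first on $X_{\Fbar}$ and then on $\XX_{\Fbar}(\bbc)$.

\subsection{The compact spaces $X_F$}
Let us call a homomorphism $\chi\colon\Fbar^\times\to\bbc^\times$
\emph{normalised} if it is the identity on $\mu_\infty$.

\begin{Lemma}\label{lem:free}
The group $G$ acts continuously and freely on the space of normalised
homomorphisms, endowed with the topology of pointwise convergence.
\end{Lemma}

\begin{proof}
The action is continuous since, for each $a\in\Fbar^\times$, the element
$\sigma^{-1}a$ is a locally constant function of $\sigma$. Let $\sigma\neq1$,
and choose a finite Galois extension $E/F$ inside $\Fbar$ on which $\sigma$ is
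not the identity. As an $F$-linear operator on $E$, it is annihilated by some
$T^m-1$, which has $m$ distinct roots in $F$. So it is diagonalisable, and
$\sigma a=\zeta a$ for some $a\in E^\times$ and $1\neq\zeta\in\mu_\infty$. For
every normalised $\chi$ we get $\chi(\sigma a)=\zeta\chi(a)\neq\chi(a)$.
\end{proof}

\begin{Lemma}\label{lem:closed}
The space $X_{\Fbar}$ is compact Hausdorff and \'etale simply connected.
\end{Lemma}

\begin{proof}
As $\bbs^1$ is divisible, the inclusion $\mu_\infty\to\bbs^1$ extends to some
$\chi_0\in X_{\Fbar}$. Multiplication by $\chi_0$ is a homeomorphism from
$K=\Hom(\Fbar^\times/\mu_\infty,\bbs^1)$ to $X_{\Fbar}$. The group $K$ is
closed in a product of circles, hence compact Hausdorff. The $n$-th power map
is an automorphism of $\Fbar^\times/\mu_\infty$, and therefore of $K$. So
Proposition~\ref{prop:section} applies.
\end{proof}

Recall the main theorem of Galois theory in the following form
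\cite[Theorem~1.5.2]{Sz}: the functor $E\mapsto S(E)=\Hom_F(E,\Fbar)$ is an
anti-equivalence from finite extensions of $F$ to transitive finite $G$-sets.

Each $j\in S(E)$ makes $\Fbar$ an algebraic closure of $E$. It thus gives a
map $\pi_j\colon X_{\Fbar}\to X_E$, which is the quotient by the stabiliser
$\Gal(\Fbar/jE)$ of $j$. The canonical identification between the resulting
models of $X_E$, and the map $e^*\colon X_{E'}\to X_E$ attached to an
$F$-embedding $e\colon E\to E'$, are by definition given by
\begin{equation}\label{eqn:functor}
\pi_{\sigma j}(\sigma\chi)=\pi_j(\chi)
\qquad\text{and}\qquad
e^*\circ\pi_{j'}=\pi_{j'e}
\end{equation}
for $\sigma\in G$ and $j'\in S(E')$.

\begin{Theorem}\label{thm:compact}
The space $X_F$ is connected, compact and Hausdorff, with \'etale fundamental
group $G$. The functor $E\mapsto X_E$ is an anti-equivalence from finite
extensions of $F$ to connected finite coverings of $X_F$.
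\end{Theorem}

\begin{proof}
Put $Z=X_{\Fbar}$. The orbit relation is an image of the compact space
$G\times Z$, so it is closed in $Z\times Z$. Hence $X_F$ is compact Hausdorff,
and it is connected because $Z$ is.

Since $G$ is transitive on $S(E)$ and $\pi_j$ is the quotient by the
stabiliser of $j$, the rules \eqref{eqn:functor} show that
\[
Z_{S(E)}\longrightarrow X_E,\qquad[\chi,j]\longmapsto\pi_j(\chi),
\]
is a homeomorphism over $X_F$, natural in $E$. So our functor is the composite
of $E\mapsto S(E)$ and $S\mapsto Z_S$. We conclude by
Proposition~\ref{prop:descent}, whose hypotheses hold by
Lemmas~\ref{lem:free} and~\ref{lem:closed}.
\end{proof}

Every finite $G$-set is the disjoint union of its orbits. So if we set
$X_{E_1\times\dots\times E_k}=\coprod_iX_{E_i}$, we also obtain an
anti-equivalence between all finite \'etale $F$-algebras and all finite
coverings of $X_F$. This is the formulation of \cite[Theorem~5.2]{KS}.

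\subsection{The spaces $\XX_F(\bbc)$}
By unique factorisation in $\Fbar[t]$, the elements $[a]$ with
$a\in\Fbar^\times$ form a $\bbz$-basis of $\Wrat(\Fbar)$. So this ring is the
group ring $R=\bbz[\Fbar^\times]$, and $\XX_{\Fbar}(\bbc)$ is the space of all
normalised homomorphisms. The invariant subring $R^G$ is spanned by the sums
over the Galois orbits of basis elements. These sums are polynomials in
$F[t]$, so $R^G=\Wrat(F)$.

\begin{Proposition}\label{prop:quotient}
The restriction map $r\colon\XX_{\Fbar}(\bbc)\to\XX_F(\bbc)$ induces a
homeomorphism $G\backslash\XX_{\Fbar}(\bbc)\to\XX_F(\bbc)$.
\end{Proposition}

\begin{proof}
The map $r$ is continuous and constant on orbits. It suffices to show that it
is surjective and closed, and that it separates orbits.

Each $w\in R$ has a finite orbit, so it is a root of the monic polynomial
$P_w=\prod_{w'\in Gw}(T-w')\in R^G[T]$. A ring homomorphism to an
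algebraically closed field extends along any integral ring extension
\cite[Chapter~VII, Proposition~3.1]{La}. Hence $r$ is surjective.

Let $C\subseteq\XX_{\Fbar}(\bbc)$ be closed and let $x$ lie in the closure of
$r(C)$. Choose an ultrafilter on $C$ along which $r(\chi)\to x$. For each
$w\in R$ the number $\chi(w)$ is a root of the monic polynomial
$r(\chi)(P_w)$, whose coefficients converge. So $\chi(w)$ is bounded along the
ultrafilter, and therefore converges. The pointwise limit is an element of $C$
which restricts to $x$. Hence $r$ is closed.

Finally, suppose that $r(\chi)=r(\chi')$, and let $E/F$ be a finite Galois
extension inside $\Fbar$. Evaluating on the elements
$\sum_{\sigma\in\Gal(E/F)}[\sigma a]\in R^G$ for $a\in E^\times$ gives
\[
\sum_{\sigma\in\Gal(E/F)}\chi\circ\sigma
=\sum_{\sigma\in\Gal(E/F)}\chi'\circ\sigma\qquad\text{on }E^\times.
\]
Distinct characters of a group are linearly independent
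\cite[Chapter~VI, Theorem~4.1]{La}, so $\chi'|_{E^\times}$ occurs on the left.
Thus the closed set of those $\sigma\in G$ with $\chi'=\chi\circ\sigma$ on
$E^\times$ is non-empty. These sets shrink as $E$ grows, so by compactness
they have a common element. Hence $\chi'\in G\chi$.
\end{proof}

We also need the homotopy lifting property \cite[Proposition~1.30]{Ha}: for a
covering $Y\to X$, an arbitrary space $Z$ and a homotopy
$h_\lambda\colon Z\to X$, $0\leq\lambda\leq1$, every lift of $h_0$ extends to
a lift of the homotopy.

\begin{Theorem}\label{thm:witt}
The space $\XX_F(\bbc)$ is connected, with \'etale fundamental group $G$. The
functor $E\mapsto\XX_E(\bbc)$ is an anti-equivalence from finite extensions of
$F$ to connected finite coverings of $\XX_F(\bbc)$.
\end{Theorem}

\begin{proof}
We claim that the Hausdorff space $Z=\XX_{\Fbar}(\bbc)$ is \'etale simply
connected. The homotopy $h_\lambda(\chi)=\chi\cdot\lvert\chi\rvert^{\lambda-1}$
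joins a map $h_0\colon Z\to X_{\Fbar}\subseteq Z$ to $h_1=\id$. Let
$p\colon Y\to Z$ be a finite covering and $y\in Y$. Lift the path
$\lambda\mapsto h_\lambda(p(y))$ to a path ending at $y$. By
Lemma~\ref{lem:closed}, its starting point lies on a section $s$ over
$X_{\Fbar}$. Now lift the homotopy, starting from $s\circ h_0$. At $\lambda=1$
we obtain a section of $p$, and it passes through $y$ by (C1) applied to the
path. This proves the claim.

For $j\in S(E)$ let $\pi_j\colon Z\to\XX_E(\bbc)$ be restriction along
$\Wrat(j)$. By Proposition~\ref{prop:quotient}, applied to $E$, this is the
quotient by the stabiliser of $j$. In particular, $\XX_F(\bbc)=G\backslash Z$
is connected. The rules \eqref{eqn:functor} hold because $\Wrat$ is a functor.
As before, they give natural homeomorphisms $Z_{S(E)}\cong\XX_E(\bbc)$, and we
conclude by Lemma~\ref{lem:free} and Proposition~\ref{prop:descent}.
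\end{proof}

\end{document}
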